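\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[vmargin=2.5cm,hmargin=2.5cm]{geometry}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vir}{\mathrm{vir}}

\title{Positivity for regular systems of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent A system of weights $(w_1,\ldots,w_n;D)$ is {\it regular} if
$\prod_i(1-x^{D-w_i})/(1-x^{w_i})$ is a polynomial. For $n\le 3$ this polynomial is known to have nonnegative coefficients, because it comes from an isolated singularity. For $n\ge 4$ there need not be such a singularity, and Hertling and Zilke asked whether the coefficients are still nonnegative. We prove that they are for $n=4$ and $n=5$. We also prove it for every $n$ when some polynomial with these weights has a critical locus of dimension at most one.\\
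\indent The question for arbitrary systems, which we leave open, is shown to be equivalent to Stanton's conjecture on fake Gaussian sequences.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{system of weights} is a tuple $W=(w_1,\ldots,w_n;D)$ of integers with $0<w_i<D$. We attach to it the rational function
\[
\mathrm P_W(x)=\prod_{i=1}^n\frac{1-x^{D-w_i}}{1-x^{w_i}}.
\]
The following terminology is due to K.~Saito \cite{KSaito}.

\begin{Def}
The system $W$ is \emph{regular} if $\mathrm P_W$ is a polynomial.
\end{Def}

A polynomial $f\in\C[x_1,\ldots,x_n]$ is \emph{of type} $W$ if it is homogeneous of degree $D$ when $x_i$ is given degree $w_i$. Its \emph{critical locus} is the set of common zeros of its partial derivatives. If this locus is just the origin, then the partial derivatives form a regular sequence, and $\mathrm P_W$ is the Hilbert series of the Milnor algebra of $f$. In that case $W$ is regular and the coefficients of $\mathrm P_W$ are nonnegative.

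For $n\le 3$ every regular system arises in this way, see \cite{AGV,KSaito}. For $n=4$ this is false, the first example being Ivlev's system $(1,24,33,58;265)$, see \cite[Section 12.3]{AGV}. For such a system one only knows that $\mathrm P_W$ is a product of cyclotomic polynomials, and these often have negative coefficients. The next question is among the problems posed by Hertling and Zilke \cite{HZ}.

\begin{Problem}\label{mainproblem}
Are the coefficients of $\mathrm P_W$ nonnegative for every regular system $W$?
\end{Problem}

We settle the first two cases that are not covered by isolated singularities.

\begin{Thm}\label{five}
If $W$ is a regular system with at most five weights, then $\mathrm P_W$ has nonnegative coefficients.
\end{Thm}

This follows from a result in which the number of weights is arbitrary.

\begin{Thm}\label{curve}
Let $W$ be a regular system. If some polynomial of type $W$ has a critical locus of dimension at most one, then $\mathrm P_W$ has nonnegative coefficients.
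\end{Thm}

It is obvious that $\mathrm P_W$ has nonnegative coefficients if each denominator divides a numerator of its own. Theorem \ref{curve} allows one exception.

\begin{cor}\label{matching}
Let $W$ be a regular system. Suppose there is an injective map $\kappa\colon\{1,\ldots,n-1\}\to\{1,\ldots,n\}$ such that $w_i\mid D-w_{\kappa(i)}$ for every $i<n$. Then $\mathrm P_W$ has nonnegative coefficients.
\end{cor}

A question of the same kind arose in the study of Gaussian polynomials. Call a sequence $(a_1,\ldots,a_r)$ \emph{symmetric} if $a_i=a_{r+1-i}$ for every $i$.

\begin{Con}[Stanton \cite{Stanton}]\label{stanton}
Let $(a_1,\ldots,a_r)$ be a symmetric sequence of nonnegative integers and let $s\ge 1$. If
\begin{equation}\label{fake}
\prod_{i=1}^r\left(\frac{1-x^{s+i}}{1-x^i}\right)^{a_i}
\end{equation}
is a polynomial, then its coefficients are nonnegative.
\end{Con}

For recent work on the positivity of such quotients see Gatzweiler and Krattenthaler \cite{GK}, and Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida \cite{GLY}. In Section \ref{sec-fake} we show that Conjecture \ref{stanton} is equivalent to a positive answer to Problem \ref{mainproblem}. Theorem \ref{five} then proves the conjecture whenever at most five factors remain in the denominator of \eqref{fake} after equal factors have been cancelled. We do not prove it in general.

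The proof of Theorem \ref{curve} runs as follows. The coefficients of $\mathrm P_W$ are the Hodge numbers that certain hypersurfaces in weighted projective spaces would have if they were smooth. These hypersurfaces need not have a smoothing. Regularity, however, implies that each singular point can be smoothed separately, and this is enough to determine the signs.

Several ideas in this argument are borrowed. The comparison of virtual and actual Hodge numbers by local terms is the principle behind Hirzebruch--Milnor classes, see Maxim, M.~Saito and Sch\"urmann \cite{MSS}. The control of the cohomology above the middle degree by the singular points is as in Dimca \cite{Dimca}. The projective model in Lemma \ref{localsign} is a variant of the construction of Godeaux and Serre \cite{Serre}.

\section{Tools}

\subsection{Cyclotomic polynomials}
The $e$-th cyclotomic polynomial divides $1-x^k$ exactly once if $e\mid k$, and does not divide it otherwise. Hence $W$ is regular if and only if
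\begin{equation}\label{count}
\#\{i\colon e\mid w_i\}\le\#\{i\colon e\mid D-w_i\}\qquad\text{for every } e\ge 1.
\end{equation}
In particular, every weight of a regular system divides some $D-w_j$. We call $W$ \emph{reduced} if $w_i<D/2$ for every $i$.

\begin{Lem}\label{reduce}
A regular system can be made reduced by deleting weights, without changing $\mathrm P_W$.
\end{Lem}
\begin{proof}
Suppose that $w_i\ge D/2$, and choose $j$ with $w_i\mid D-w_j$. As $D-w_j<2w_i$, we have $D-w_j=w_i$. If $j=i$, the $i$-th factor of $\mathrm P_W$ equals $1$. Otherwise the $i$-th and $j$-th factors have product $1$. Delete the weights in question and repeat.
\end{proof}

\subsection{Semigroups with two generators}
We write $\langle a,b,\ldots\rangle$ for the additive monoid generated by $a,b,\ldots$. The description of the gaps of $\langle a,b\rangle$ is classical.

\begin{Lem}\label{gaps}
Let $a,b$ be positive integers. If a multiple $k$ of $\gcd(a,b)$ is not in $\langle a,b\rangle$, then
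\[
k=\lcm(a,b)-\alpha a-\beta b
\]
for some integers $\alpha,\beta\ge 1$.
\end{Lem}
\begin{proof}
Put $\ell=\lcm(a,b)$ and write $k=ua+vb$ with $0\le u<\ell/a$. Then $v<0$, and we take $\alpha=\ell/a-u$ and $\beta=-v$.
\end{proof}

\subsection{Hodge theory}\label{sec-hodge}
Cohomology is taken with complex coefficients, and $\Gr^p$ denotes the $p$-th graded piece of the Hodge filtration. We use the following standard facts, for which \cite{PS} is a general reference.

\begin{enumerate}[a)]
\item The groups $H^k(Z)$, $H^k_c(Z)$ and $H^k_P(Z)$, for a variety $Z$ and a point $P\in Z$, carry functorial mixed Hodge structures compatible with the usual exact sequences. The last one depends only on the analytic germ of $Z$ at $P$. The functor $\Gr^p$ is exact. Passing to the quotient by a finite group amounts to taking invariants.
\item If $Z$ is a projective orbifold, then $\Gr^pH^{p+q}(Z)=H^q(Z,\Omega_Z^p)$, see \cite{St77}.
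\item Let $(Y_0,P)$ be an isolated hypersurface singularity of dimension $m\ge2$. Its link $L$ is $(m-2)$-connected. The Milnor fibre $B$ of any smoothing has the homotopy type of a bouquet of $m$-spheres, see \cite{Hamm,Milnor}.
\item Let $(Y_\varepsilon)$ be a flat projective family over a disc whose fibres are smooth, except for one such point $P\in Y_0$. There is an exact sequence of mixed Hodge structures
\[
\cdots\to H^k(Y_0)\to H^k_{\lim}\to \widetilde H^k(B)\to H^{k+1}(Y_0)\to\cdots,
\]
and $\Gr^pH^k_{\lim}\cong\Gr^pH^k(Y_\varepsilon)$ for $\varepsilon\ne0$. The restriction $H^m(B)\to H^m(L)=H_P^{m+1}(Y_0)$ is a morphism of mixed Hodge structures. See \cite{St77,St83}. All of this is compatible with a finite group acting on the fibres of the family.
\end{enumerate}

Sheaves and hypersurfaces on an orbifold are understood in its smooth charts. Thus a hypersurface in a weighted projective space is \emph{smooth} if its affine cone is smooth away from the origin.

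When a finite group $G$ acts, we take Euler characteristics in its representation ring. We write $A\ge A'$ if $A-A'$ is the class of a representation. Put
\[
\chi^p(Z)=\sum_k(-1)^{k+p}\Gr^pH_c^k(Z).
\]
By a) this is additive in $Z$. By b) it equals $\chi(Z,\Omega^p_Z)$ if $Z$ is a projective orbifold.

\section{The critical locus of a general polynomial}\label{sec-critical}

In this section we deduce Theorem \ref{five} and Corollary \ref{matching} from Theorem \ref{curve}. For a nonempty set $J\subseteq\{1,\ldots,n\}$ put
\[
S_J=\langle w_i\colon i\in J\rangle,\qquad E(J)=\{i\colon D-w_i\in S_J\}.
\]
Note that $E(J)$ is disjoint from $J$ if $D\notin S_J$. The next lemma is a variant of the well-known criterion for the existence of an isolated singularity of type $W$, see \cite{HZ,KS}.

\begin{Lem}\label{criterion}
Suppose that $\#E(J)\ge\#J-1$ for every $J$ with $D\notin S_J$. Then a general polynomial $f$ of type $W$ has a critical locus of dimension at most one.
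\end{Lem}
\begin{proof}
Let $T_J$ be the torus of points whose nonzero coordinates are exactly those indexed by $J$. By Euler's identity, $f$ vanishes at its critical points. If $D\in S_J$, then $f=0$ defines a smooth hypersurface in $T_J$ by Bertini's theorem, so $T_J$ contains no critical point.

If $D\notin S_J$, then the derivatives $\partial f/\partial x_i$ with $i\in E(J)$ restrict to independent general members of linear systems without base points on $T_J$. Their common zeros in $T_J$ form a set of dimension at most $\#J-\#E(J)\le1$.
\end{proof}

Under the hypothesis of Corollary \ref{matching}, the set $E(J)$ contains $\kappa(J\setminus\{n\})$. So that corollary follows from Lemma \ref{criterion} and Theorem \ref{curve}. In view of Lemma \ref{reduce}, Theorem \ref{five} follows in the same way from the next result.

\begin{Prop}\label{atmostfive}
If $W$ is regular and reduced and $n\le5$, then the hypothesis of Lemma \ref{criterion} holds.
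\end{Prop}
\begin{proof}
Suppose that $D\notin S_J$ and $\#E(J)\le\#J-2$. The set $E(J)$ is nonempty by \eqref{count} and is disjoint from $J$. As $n\le 5$, it consists of a single index $j$, and $\#J\ge3$. Every weight indexed by $J$ divides $D-w_j$.

Let $a,b$ be the weights belonging to two different indices in $J$, and put $\ell=\lcm(a,b)$. By \eqref{count} there is an index $k\ne j$ such that $\gcd(a,b)\mid D-w_k$. Since $k\notin E(J)$, Lemma \ref{gaps} gives
\[
D/2<D-w_k=\ell-\alpha a-\beta b,\qquad \alpha,\beta\ge1.
\]
So $\ell$ is a divisor of $D-w_j$ that exceeds $D/2$. It follows that
\begin{equation}\label{pair}
\lcm(a,b)=D-w_j\qquad\text{and}\qquad w_k=w_j+\alpha a+\beta b.
\end{equation}

Now choose three indices in $J$, with weights $a\le b\le c$. Let $k$ and $k'$ be the indices obtained as above from the pairs $(a,c)$ and $(b,c)$. By \eqref{pair} both $w_k$ and $w_{k'}$ exceed $c$. Thus $k$ and $k'$ differ from $j$ and from the three chosen indices, and so $k=k'$. Therefore $D-w_k$ is divisible by
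\[
\lcm\bigl(\gcd(a,c),\gcd(b,c)\bigr)=\gcd\bigl(\lcm(a,b),c\bigr)=\gcd(D-w_j,c)=c.
\]
This gives $k\in E(J)$, a contradiction.
\end{proof}

\begin{Example}
Let $g\ge2$, and put $a=g(g+3)$, $b=g(g+2)^2$, $c=1+a+b$ and $D=1+\lcm(a,b)$. Then $\gcd(a,b)=g$ and $D-b=(g+1)c$. For $W=(1,a,b,c;D)$ we have
\[
\mathrm P_W(x)=\frac{1-x^{D-a}}{1-x}\cdot\frac{1-x^{D-b}}{1-x^c}\cdot\frac{1-x^{D-c}}{1-x^g}\cdot
\frac{(1-x^g)(1-x^{\lcm(a,b)})}{(1-x^a)(1-x^b)}.
\]
All four factors are polynomials, so $W$ is regular. The last one has negative coefficients.

The numbers $D$, $D-a$ and $D-b$ are not multiples of $g$, and $D-c=\lcm(a,b)-a-b$ is not in $\langle a,b\rangle$. Hence at most one partial derivative of a polynomial of type $W$ is nonzero on the plane with weights $a,b$, and the critical locus always contains a curve. So Theorem \ref{five} applies to infinitely many systems that do not come from an isolated singularity. For $g=2$ we obtain $(1,10,32,43;161)$.
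\end{Example}

\section{Virtual Hodge numbers}

Let $M$ be a projective orbifold with an action of a finite group $G$, and let $Y\subset M$ be a $G$-stable hypersurface. Define classes $\lambda^p$ in the Grothendieck ring of equivariant vector bundles on $M$ by
\[
\sum_{p\ge0}\lambda^py^p=\frac{1-[\OO(-Y)]}{1+y[\OO(-Y)]}\sum_{j\ge0}[\Omega_M^j]y^j,
\]
and put $\chi^p_{\vir}(Y)=\chi(M,\lambda^p)$. This depends only on the equivariant line bundle $\OO(Y)$. If $Y$ is smooth, the conormal sequence shows that $\chi^p_{\vir}(Y)=\chi^p(Y)$.

In the rest of this section $M$ is the weighted projective space $\PP(w_1,\ldots,w_N)$. The group $G$ acts on the $i$-th coordinate function through a character $\sigma_i^{-1}$, and $Y$ is defined by a $G$-invariant polynomial of degree $D$. We put $m=\dim Y=N-2$.

For smooth $Y$ the following formula is that of Griffiths and Steenbrink \cite{St77b}. We need it when no smooth $Y$ exists, so we derive it directly. The symbol $[u^k]$ extracts the coefficient of $u^k$.

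\begin{Lem}\label{formula}
For $0\le p\le m$ we have
\[
(-1)^{m+p}\bigl(\chi^p_{\vir}(Y)-(-1)^p\bigr)=[u^{(p+1)D}]\prod_{i=1}^N\frac{\sigma_iu^{w_i}-u^D}{1-\sigma_iu^{w_i}}.
\]
\end{Lem}
\begin{proof}
Put $t=[\OO(-1)]$. The bundles $\OO(k)$ have cohomology only in degrees $0$ and $N-1$. It is spanned by the monomials of degree $k$ whose exponents are all nonnegative, respectively all negative. So for a Laurent polynomial $h$, the class $\chi(M,h(t))$ is the constant term of $h(t)/\prod_i(1-\sigma_i^{-1}t^{w_i})$ expanded at $t=0$, minus its constant term expanded at $t=\infty$.

By the Euler sequence, $\sum_j[\Omega^j_M]y^j=(1+y)^{-1}\prod_i(1+y\sigma_i^{-1}t^{w_i})$. Hence we must find the two constant terms of the coefficient of $y^p$ in
\[
\left(\frac1{1+y}-\frac{t^D}{1+yt^D}\right)\prod_{i=1}^N\frac{1+y\sigma_i^{-1}t^{w_i}}{1-\sigma_i^{-1}t^{w_i}}.
\]
At $t=0$ we get $(-1)^p$. At infinity we put $t=1/u$. The product becomes $(-1)^N\Pi(y,u)$, where
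\[
\Pi(y,u)=\prod_{i=1}^N\frac{\sigma_iu^{w_i}+y}{1-\sigma_iu^{w_i}}.
\]
Since $\Pi(y,0)=y^N$ and $p<N$, the term $1/(1+y)$ contributes nothing. We find that
\[
\chi^p_{\vir}(Y)-(-1)^p=(-1)^N\sum_{j=0}^p(-1)^{p-j}[y^ju^{(p+1-j)D}]\,\Pi(y,u).
\]
The term with $j=p+1$ vanishes, as $p+1<N$. So the right-hand side is $(-1)^{N+p}[u^{(p+1)D}]\,\Pi(-u^D,u)$.
\end{proof}

For the actual Hodge numbers there is a lower bound in terms of the singular points.

\begin{Lem}\label{defect}
Suppose that $m\ge2$ and that $Y$ has a finite set $\Sigma$ of singular points, each fixed by $G$. Then for $0\le p\le m$,
\[
(-1)^{m+p}\bigl(\chi^p(Y)-(-1)^p\bigr)\ge-\sum_{P\in\Sigma}\Gr^pH^{m+1}_P(Y).
\]
\end{Lem}
\begin{proof}
The left-hand side equals
\begin{equation}\label{alternating}
\sum_k(-1)^{m+k}\bigl(\Gr^pH^k(Y)-\Gr^pH^k(\PP^m)\bigr),
\end{equation}
where $G$ acts trivially on $H^k(\PP^m)$. The variety $M\setminus Y$ is an affine rational homology manifold of dimension $m+1$, so $H^k_c(M\setminus Y)=0$ for $k\le m$. Hence $H^k(M)\to H^k(Y)$ is bijective for $k<m$ and injective for $k=m$. The terms of \eqref{alternating} with $k<m$ therefore vanish, and the term with $k=m$ is $\ge0$.

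Put $Y^\circ=Y\setminus\Sigma$, and let $L_P$ be the link of $Y$ at $P$. It is the quotient of the link of a hypersurface singularity by a finite group, so $\widetilde H^j(L_P)=0$ for $j\le m-2$. Consequently $H^j(Y)=H^j(Y^\circ)$ for $j\le m-2$, and the sequence
\[
0\to H^{m-1}(Y)\to H^{m-1}(Y^\circ)\to\bigoplus_P H^{m-1}(L_P)
\]
is exact. For $k\ge2$ the space $H^k(Y)=H^k_c(Y^\circ)$ is dual to $H^{2m-k}(Y^\circ)$. So for $k\ge m+2$ it is zero or is spanned by a power of the hyperplane class, and these terms of \eqref{alternating} vanish too. Finally, the dual of the sequence above is
\[
\bigoplus_P H_P^{m+1}(Y)\to H^{m+1}(Y)\to H^{m-1}(Y)^\vee\to0.
\]
The cokernel of the first map is zero if $m$ is even. If $m$ is odd, it is spanned by the image of a power of the hyperplane class. This gives the required bound for the term with $k=m+1$.
\end{proof}

\section{The contribution of a singular point}

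By a \emph{germ} we mean a triple $(V,\Gamma,\varphi)$. Here $\Gamma$ is a finite abelian group acting linearly on a vector space $V$ of dimension $m+1\ge3$. The holomorphic function $\varphi$ vanishes at the origin of $V$, has an isolated critical point there, and transforms under $\Gamma$ by a character $\theta$.

Let $M$, $G$ and $Y$ be as at the start of the previous section, and let $P\in Y$ be fixed by $G$. We say that $Y$ \emph{has the germ} $(V,\Gamma,\varphi)$ at $P$, with \emph{isotropy group} $\Delta\subseteq\Gamma$, if there is an orbifold chart $V/\Delta$ at $P$ in which $Y$ is given by $\varphi=0$ and the action of $G$ is that of $\Gamma/\Delta\cong G$.

\begin{Lem}\label{local}
To every germ one can attach virtual representations $\delta^p$ of $\Gamma$ with the following property. Suppose that $Y$ has finitely many singular points $P$, each fixed by $G$, with germs $(V_P,\Gamma_P,\varphi_P)$ and isotropy groups $\Delta_P$. Then
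\[
\chi^p_{\vir}(Y)-\chi^p(Y)=\sum_P(\delta_P^p)^{\Delta_P}.
\]
\end{Lem}
\begin{proof}
For each germ fix a $\Gamma$-equivariant sequence of blow-ups, with smooth centres over the origin, that makes the strict transform of $\varphi=0$ smooth \cite{BM}. Carrying these out in the charts gives a map $\rho\colon M'\to M$ of projective orbifolds, in which $Y$ has a smooth strict transform $Y'$. By additivity,
\[
\chi^p_{\vir}(Y')=\chi^p(Y')=\chi^p(Y)+\sum_P\bigl(\chi^p(Y'\cap\rho^{-1}P)-\chi^p(P)\bigr).
\]
Each term of the sum is the $\Delta_P$-invariant part of a virtual representation of $\Gamma_P$ that depends only on the germ.

Next, $\chi^p_{\vir}(Y)$ is an integer combination of the Euler characteristics of the bundles $\mathcal E=\Omega_M^j(-iY)$ with $i,j\ge0$. The class $\chi^p_{\vir}(Y')$ is the same combination for the bundles $\mathcal E'=\Omega_{M'}^j(-iY')$. The natural map $\mathcal E\to R\rho_*\mathcal E'$ is an isomorphism away from the points $P$. In the chart at $P$, the cohomology sheaves of its cone are finite-dimensional representations of $\Gamma_P$ that depend only on the germ. The difference $\chi(M',\mathcal E')-\chi(M,\mathcal E)$ is the alternating sum of their $\Delta_P$-invariant parts, summed over $P$. Combining the two comparisons proves the lemma.
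\end{proof}

\begin{Def}
A germ is \emph{admissible} if, for every subgroup $H\subseteq\Gamma$ on which $\theta$ is nontrivial, the multiplicity of $\theta|_H$ in the space $V^\vee$ of linear forms exceeds $\dim V^H$.
\end{Def}

\begin{Lem}\label{localsign}
For an admissible germ we have
\[
(-1)^{m+p}\delta^p\ge\Gr^pH^{m+1}_{\{0\}}(\{\varphi=0\}).
\]
\end{Lem}
\begin{proof}
By Lemma \ref{local} we may compute $\delta^p$ on any hypersurface having this germ as its only singularity and trivial isotropy group. We construct one that can be smoothed.

Let $\Gamma$ act on $\PP(V\oplus\C^{m+2})$, trivially on the second summand, and choose $P\in\PP(\C^{m+2})$. In a large degree divisible by $\#\Gamma$, the invariant forms vanishing at $P$ have no other common zero. Let $M$ be cut out by $m+1$ general forms of this kind. Then $M$ misses $\PP(V)$, which has dimension $m$.

Outside $\PP(V)$, the points with stabilizer $H$ form an open subset of $\PP(V^H\oplus\C^{m+2})$. Our forms cut each of these strata transversally. Away from $P$ this is Bertini's theorem, and at $P$ it holds because their differentials along $\PP(\C^{m+2})$ are general. So $M$ is a smooth projective variety of dimension $m+1$, and its points with stabilizer $H$ form a set of dimension at most $\dim V^H$. At such a point $H$ acts trivially on the fibre of $\OO(1)$, and the tangent space of $M$ is isomorphic to $V$ as a representation of $H$. In particular we can identify $(M,P)$ with $(V,0)$ analytically and equivariantly.

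Let $\mathcal L$ be the space of forms of a large degree that transform by $\theta$. Let $\mathcal L_0$ be the affine subspace of those that agree with $\varphi$ at $P$ up to a fixed high order. Forms of large degree can be prescribed simultaneously to that order at $P$ and to first order along any other orbit. By averaging over $\Gamma$, it follows that at a point $Q\ne P$ of $M$ with stabilizer $H$, the space $\mathcal L_0$ maps onto the space of $1$-jets that transform by $\theta|_H$.

The dimension of this space of jets is $1+\dim V^H$ if $\theta|_H$ is trivial. Otherwise it is the multiplicity of $\theta|_H$ in $V^\vee$. In both cases it exceeds $\dim V^H$. Counting dimensions on each stratum, we see that a general $s_0\in\mathcal L_0$ defines a hypersurface $Y_0\subset M$ that is singular only at $P$. The same count, now including $P$, shows that a general $s_1\in\mathcal L$ defines a smooth hypersurface.

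By finite determinacy \cite{AGV}, the germ of $s_0$ at $P$ is carried to $\varphi$ by a change of coordinates. This change can be taken to be equivariant. Indeed, it is obtained by integrating vector fields $\xi_\tau$ that satisfy $\xi_\tau(\varphi+\tau(s_0-\varphi))=\varphi-s_0$, and the average of $\xi_\tau$ over $\Gamma$ satisfies the same equation.

Now let $Y_\varepsilon$ be defined by $s_0+\varepsilon s_1$, and let $B$ be the Milnor fibre of this smoothing. For small $\varepsilon\ne0$, Lemma \ref{local} and facts c) and d) of Section \ref{sec-hodge} give
\[
\delta^p=\chi^p_{\vir}(Y_0)-\chi^p(Y_0)=\chi^p(Y_\varepsilon)-\chi^p(Y_0)=(-1)^{m+p}\Gr^pH^m(B).
\]
The cokernel of $H^m(B)\to H^m(L)$ embeds in $H^{m+1}(B,L)\cong H_{m-1}(B)$, which is zero since $m\ge2$. So $\Gr^pH^m(B)$ maps onto $\Gr^pH_P^{m+1}(Y_0)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{curve}}

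Let $f$ be of type $W$, with a critical locus of dimension at most one. Adjoining two variables of weights $1$ and $D-1$, and adding their product to $f$, changes neither $\mathrm P_W$ nor the critical locus. By doing this twice we may assume that $n\ge4$ and that two of the weights equal $1$. Write
\[
u^{w_1+\cdots+w_n}\mathrm P_W(u)=\prod_{i=1}^n\frac{u^{w_i}-u^D}{1-u^{w_i}}=\sum_{0<k<nD}c_ku^k.
\]
We have to show that $c_k\ge0$. We use the two hypersurfaces
\[
X=\{f=0\}\subset\PP(w_1,\ldots,w_n),\qquad Y=\{f=z^D\}\subset\PP(w_1,\ldots,w_n,1).
\]
Let $\mu_e$ denote the group of $e$-th roots of unity. On $X$ we take the trivial group action. On $Y$ we let $G=\mu_D$ act by scaling $z$.

The singular points of $Y$ are the classes of the points $(v,0)$, where $v\ne0$ is a critical point of $f$. They are finite in number and are fixed by $G$. We claim that their germs are admissible.

Let $g$ be the greatest common divisor of the weights $w_i$ with $v_i\ne0$. The stabilizer of $(v,0)$ in $\C^*\times G$ is $\Gamma=\mu_g\times\mu_D$, and the isotropy group is $\Delta=\mu_g$. Choose $i_0$ with $v_{i_0}\ne0$. A chart $V$ is given by the hyperplane $x_{i_0}=v_{i_0}$, with origin $(v,0)$. An element $(\zeta,\eta)\in\Gamma$ multiplies the coordinate $x_i-v_i$ by $\zeta^{w_i}$, the coordinate $z$ by $\zeta\eta$, and the local equation $f-z^D$ by $\zeta^D$.

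Let $H\subseteq\Gamma$ be a subgroup on which the last character is nontrivial, and let $\mu_e$ be its projection to $\mu_g$. Then $e\nmid D$. The coordinate $z$ is not invariant under $H$, since $\zeta\eta=1$ implies $\zeta^D=1$. As $e\mid w_{i_0}$, the inequality \eqref{count} yields
\[
\dim V^H=\#\{i\colon e\mid w_i\}-1<\#\{i\colon e\mid D-w_i\}.
\]
Every index counted on the right differs from $i_0$, and gives a coordinate on $V$ that transforms under $H$ like the local equation. This proves the claim. Omitting $z$ and $\mu_D$ from the argument shows that the germs of $X$ are admissible as well.

Let $Z$ be $X$ or $Y$, and put $m=\dim Z\ge2$. Taking invariants under the isotropy groups in Lemma \ref{localsign} and applying Lemma \ref{local}, we obtain
\[
(-1)^{m+p}\bigl(\chi^p_{\vir}(Z)-\chi^p(Z)\bigr)\ge\sum_P\Gr^pH_P^{m+1}(Z).
\]
Adding the inequality of Lemma \ref{defect} gives
\begin{equation}\label{positive}
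(-1)^{m+p}\bigl(\chi^p_{\vir}(Z)-(-1)^p\bigr)\ge0\qquad(0\le p\le m).
\end{equation}

For $Z=X$, Lemma \ref{formula} identifies the left-hand side of \eqref{positive} with $c_{(p+1)D}$, where $0\le p\le n-2$. So $c_k\ge0$ if $D\mid k$.

For $Z=Y$, the variable $z$ contributes to the product in Lemma \ref{formula} the factor
\[
\frac{\sigma u-u^D}{1-\sigma u}=\sum_{r=1}^{D-1}\sigma^ru^r,
\]
where $\sigma$ is a character of $G$ of order $D$. The left-hand side of \eqref{positive} is then $\sum_{r=1}^{D-1}c_{(p+1)D-r}\,\sigma^r$, where $0\le p\le n-1$. The characters $\sigma^r$ are distinct, so $c_k\ge0$ if $D\nmid k$.\qed

\section{Fake Gaussian sequences}\label{sec-fake}

It remains to relate Problem \ref{mainproblem} to Conjecture \ref{stanton}.

\begin{Prop}\label{equivalence}
The polynomials of the form \eqref{fake}, with $(a_1,\ldots,a_r)$ symmetric and nonnegative, are exactly the polynomials $\mathrm P_W$ with $W$ regular. Each of them can be obtained with $s=1$.
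\end{Prop}
\begin{proof}
Given \eqref{fake}, put $D=s+r+1$, and let $W$ contain the weight $i$ exactly $a_i$ times. Since $D-i=s+(r+1-i)$ and $a_i=a_{r+1-i}$, the product equals $\mathrm P_W$.

Conversely, let $W$ be regular with $\mathrm P_W\ne1$. By Lemma \ref{reduce} we may assume that it is reduced. Put $s=1$, $r=D-2$ and
\[
a_i=\#\{j\colon w_j\le i\le D-1-w_j\}.
\]
This sequence is symmetric. The product \eqref{fake} equals $\mathrm P_W$, because
\[
\prod_{i=w}^{D-1-w}\frac{1-x^{i+1}}{1-x^i}=\frac{1-x^{D-w}}{1-x^w}.\qedhere
\]
\end{proof}

Thus Conjecture \ref{stanton} is equivalent both to its special case $s=1$ and to a positive answer to Problem \ref{mainproblem}.

\begin{cor}
Put $a_i=0$ for $i\notin\{1,\ldots,r\}$. Conjecture \ref{stanton} holds whenever $\sum_i|a_i-a_{i-s}|\le10$.
\end{cor}
\begin{proof}
The product \eqref{fake} equals $\prod_i(1-x^i)^{-b_i}$, where $b_i=a_i-a_{i-s}$. With $D=s+r+1$, symmetry gives $b_{D-i}=-b_i$. So the product is $\mathrm P_W$ for the system in which $i$ occurs $\max(b_i,0)$ times. This system has $\frac12\sum_i|b_i|\le5$ weights, and Theorem \ref{five} applies.
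\end{proof}

\begin{Remark}
For $n\ge6$ the count in Proposition \ref{atmostfive} no longer rules out a critical locus of dimension two. The hypersurfaces $X$ and $Y$ are then singular along curves, and smoothing them one point at a time does not suffice. By Theorem \ref{curve} and Lemma \ref{criterion}, a negative answer to Problem \ref{mainproblem} requires a set $J$ with $D\notin S_J$ and $\#E(J)\le\#J-2$.
\end{Remark}

\end{document}
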